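\documentclass[reqno,10pt]{amsart}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Fb}{\overline{\mathcal{F}}}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\loc}{\mathrm{loc}}

\title[Staircasing in the Chan--Marquina--Mulet model]{Staircasing in the Chan--Marquina--Mulet model:\\ the plane versus higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The denoising model of Chan, Marquina, and Mulet adds the term $\int\psi(|\nabla u|)|\Delta u|^p$ to the total variation in order to suppress staircasing. The weight $\psi$ decays at infinity so as not to blur edges. Dal Maso, Fonseca, Leoni, and Morini proved that the model achieves its purpose in one dimension. We treat dimensions $n\geq2$ and find a dichotomy. In the plane, for $p\geq2$ and every bounded, continuous, positive weight, the second-order term survives relaxation and prevents staircasing. If $n\geq3$ or $p<2$, and $\psi(t)=O(t^{-\alpha})$ for some $\alpha>2p-2$, the relaxed energy is exactly the total variation, and staircasing returns. In particular, the original model works for images but not for volumetric data. The planar result rests on a Calder\'on--Zygmund inequality that uses the Laplacian only where the gradient is small. We prove it by counting saddle points.
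\end{abstract}

\maketitle

\section{Introduction}

A standard way of removing noise from an image $f\in L^2(\Omega)$ on a domain $\Omega\subset\R^n$ is to minimize the functional of Rudin, Osher, \& Fatemi \cite{ROF},
\begin{equation}\label{eq:rof}
|Du|(\Omega)+\lambda\int_\Omega(u-f)^2\dx,\qquad u\in BV(\Omega),
\end{equation}
where $\lambda>0$. This model preserves edges, but it tends to turn smooth slopes into flat regions separated by jumps. The artifact is known as staircasing. Many regularizers with second derivatives have been designed to counter it; see, e.g., \cite{ChL,BKP,PaS} and the survey \cite{BrH}.

One of the earliest is due to Chan, Marquina, \& Mulet \cite{CMM}. It replaces the total variation by
\begin{equation}\label{eq:cmm}
\F(u)=\int_\Omega|\nabla u|\dx+\int_\Omega\psi(|\nabla u|)\,|\Delta u|^p\dx,
\end{equation}
where originally $p=2$ and $\psi(t)$ behaves like $(1+t^2)^{-3/2}$. The weight is meant to switch off the second term near edges and to leave it active on slopes. As a result, $\F$ is neither convex nor coercive in a second-order Sobolev space. What a minimization of $\F$ actually produces is described by its relaxation $\Fb$, that is, its lower semicontinuous envelope in $L^1(\Omega)$.

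The closest earlier work is that of Dal Maso, Fonseca, Leoni, \& Morini \cite{DFLM}, who analyze the case $n=1$ for $p\geq1$ and weights with $\int^\infty\psi^{1/p}<\infty$. They compute $\Fb$ and prove that staircasing does not occur: if the datum is a regular signal plus a weakly vanishing perturbation, then the reconstructions are close to that signal also at the level of derivatives. In one variable, the second integrand in \eqref{eq:cmm} is the $p$-th power of the derivative of a function of $u'$, and this yields compactness. For $n\geq2$, only the trace of the Hessian is penalized, and elliptic estimates do not directly recover the remaining entries, because the control of $\Delta u$ fades where $\nabla u$ is large. To our knowledge, it has remained open whether the model prevents staircasing in any dimension $n\geq2$, and even whether its second-order term survives relaxation.

\medskip
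In this paper, we answer both questions. The outcome depends on the dimension and on the exponent.

The model behaves as intended if $n=2$ and $p\geq2$, however fast the weight decays. We show that the gradients of sequences with bounded energy converge in measure, that $\Fb=\F$ on $W^{2,p}(\Omega)$, and that a function of finite relaxed energy can only jump where its slope is unbounded (Theorem~\ref{th:plane}). For data $g+h_k$, with $g$ regular and $h_k$ tending weakly to zero, the reconstructions approach $g$ in the norm of $BV(\Omega)$ as first $k$ and then $\lambda$ tend to infinity. For $p>2$, they do so locally in $C^1$ (Theorem~\ref{th:nostairs}).

In all other cases, the second-order term is lost. If $n\geq3$ or $p<2$, and $\psi(t)=O(t^{-\alpha})$ for some $\alpha>2p-2$, then
\[
\Fb(u)=|Du|(\Omega)\qquad\text{for all }u\in BV(\Omega)
\]
(Theorem~\ref{th:collapse}). Every minimizing sequence of the higher-order model then converges to the minimizer of \eqref{eq:rof}, with all its staircasing. This applies to the original model in three dimensions.

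The planar results follow from the estimate
\begin{equation}\label{eq:intro}
\int_{B_1\cap\{|\nabla u|<1\}}|D^2u|^2\dx\leq C\Bigl(\int_{B_2\cap\{|\nabla u|<2\}}|\Delta u|^2\dx+\int_{B_2}|\nabla u|\dx+1\Bigr),
\end{equation}
in which nothing is assumed about $\Delta u$ on $\{|\nabla u|\geq2\}$. Weighted Hessian estimates are usually derived from a pointwise inequality of Cordes type and an integration by parts, as in \cite{CiM,Sar}. For the Laplacian in the plane, this gives the weights $|\nabla u|^{-\alpha}$ with $\alpha<2$, which falls short of the exponent $3$ in \cite{CMM}. Savin's theory \cite{Sav} covers equations that hold only for small derivatives, but it concerns solutions that are uniformly close to a smooth one.

Our proof of \eqref{eq:intro} is topological. The area formula for the gradient map, used as in Aleksandrov's maximum principle \cite[Section~9.1]{GT}, reduces it to counting the saddle points of the functions $u(x)-\xi\cdot x$. Critical points of solutions to planar elliptic equations were counted by the number of their boundary oscillations by Alessandrini \cite{Ale}. Relations between the topology of level sets and second derivatives appear in \cite{PoS,PRSZ}. The additional step here is to show that, up to a controlled number of exceptions, each saddle forces a boundary oscillation of a \emph{fixed size}. The count is then bounded by the total variation.

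For the loss of the second-order term, we concentrate the Laplacian on thin tubes in which the gradient is large. The periodic correctors are of the kind used for perforated domains by Cioranescu \& Murat \cite{CiMu}. For $p\geq2$, the gradient must not vanish on the axis of a tube. We achieve this by a steep slope along the axis, and this is where a third dimension is needed.

Some finer questions are left open. Unlike \cite{DFLM} in one dimension, we do not obtain a formula for the planar relaxation on all of $BV(\Omega)$. We determine it on $W^{2,p}(\Omega)$ and on all functions with bounded approximate gradient, and we give a lower bound in general. For $p=2$ and weights decaying faster than $t^{-3}$, we prove that the total mass of spurious jumps tends to zero, but not that they are absent. For $n\geq3$, we do not treat weights that decay more slowly than stated above.

The paper is organized as follows. Section~\ref{sec:setting} introduces the relaxed model and states the dichotomy. In Section~\ref{sec:cz}, we prove \eqref{eq:intro}, and in Section~\ref{sec:plane}, we apply it to the planar model. Section~\ref{sec:collapse} deals with the remaining cases.

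\section{Setting up the relaxed model}\label{sec:setting}

Let $\Omega\subset\R^n$ be a bounded Lipschitz domain with $n\geq2$, and let $p\in[1,\infty)$. We always assume that
\begin{itemize}
\item[(H1)] $\psi:[0,\infty)\to(0,\infty)$ is continuous and bounded.
\end{itemize}
In Section~\ref{sec:collapse}, we also require that
\begin{itemize}
\item[(H2)] there are $C>0$ and $\alpha>2p-2$ such that $\psi(t)\leq C(1+t)^{-\alpha}$ for all $t\geq0$.
\end{itemize}
For $u\in W^{2,p}(\Omega)$, we set
\[
\E(u):=\int_\Omega\psi(|\nabla u|)\,|\Delta u|^p\dx\qquad\text{and}\qquad\F(u):=\int_\Omega|\nabla u|\dx+\E(u).
\]
The relaxation of $\F$ is given for $u\in L^1(\Omega)$ by
\[
\Fb(u):=\inf\Bigl\{\liminf_{k\to\infty}\F(u_k):\ (u_k)_k\subset W^{2,p}(\Omega),\ u_k\to u\text{ in }L^1(\Omega)\Bigr\}.
\]
By (H1) and dominated convergence, $\F$ is continuous with respect to the convergence of $u$ in $W^{1,p}(\Omega)$ together with that of $\Delta u$ in $L^p(\Omega)$. Hence, the infimum is attained by a sequence in $C^\infty(\overline\Omega)$, which we call a recovery sequence.

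For $u\in BV(\Omega)$, we write $Du=\nabla u\dx+D^su$, where $\nabla u$ is the approximate gradient and $D^su$ the singular part; see \cite{AFP}. The functional $\Fb$ is lower semicontinuous in $L^1(\Omega)$, and $\Fb(u)\geq|Du|(\Omega)$. By the direct method, the problem
\begin{equation}\label{eq:P}\tag{$\mathcal P_{\lambda,f}$}
\text{Minimize}\quad\Fb(u)+\lambda\int_\Omega(u-f)^2\dx\quad\text{over }u\in BV(\Omega)\cap L^2(\Omega)
\end{equation}
therefore has a solution for all $\lambda>0$ and $f\in L^2(\Omega)$.

The following statement summarizes Corollary~\ref{cor:formula} and Theorem~\ref{th:collapse}.

\begin{theorem}[Dichotomy]\label{th:main}
Suppose that {\rm (H1)} and {\rm (H2)} hold.
\begin{itemize}
\item[$(i)$] If $n=2$ and $p\geq2$, then $\Fb=\F$ on $W^{2,p}(\Omega)$, and $\Fb(u)=\infty$ for every $u\in BV(\Omega)$ with bounded approximate gradient and $D^su\neq0$. This part does not require {\rm (H2)}.
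\item[$(ii)$] If $n\geq3$ or $p<2$, then $\Fb(u)=|Du|(\Omega)$ for every $u\in BV(\Omega)$.
\end{itemize}
\end{theorem}

\begin{remark}[Discussion of the hypotheses]
a) The original model, with $p=2$ and $\alpha=3$, satisfies (H1) and (H2).

b) The weight $\psi(t)=(1+t)^{-\alpha}$ meets the integrability condition of \cite{DFLM} if and only if $\alpha>p$. For $p\leq2$, all these weights satisfy (H2).

c) A nonincreasing weight with $\int^\infty\psi^{1/p}<\infty$ is $O(t^{-p})$, and so it satisfies (H2) if $p<2$. In the plane, our results thus cover all exponents $p\geq1$ and all continuous nonincreasing weights with this integrability.
\end{remark}

\section{Recovering the Hessian where the gradient is small}\label{sec:cz}

In this section, $n=2$, and $B_R$ is the open disc of radius $R$ around the origin. Our goal is the following estimate.

\begin{theorem}[Truncated Calder\'on--Zygmund inequality]\label{th:cz}
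There is an absolute constant $C$ such that, for all $R,t>0$ and $u\in C^\infty(B_{2R})$,
\begin{equation}\label{eq:cz}
\int_{B_R\cap\{|\nabla u|<t\}}|D^2u|^2\dx\leq C\Bigl(\int_{B_{2R}\cap\{|\nabla u|<2t\}}|\Delta u|^2\dx+\frac{t}{R^2}\int_{B_{2R}}|\nabla u|\dx+t^2\Bigr).
\end{equation}
\end{theorem}

We fix a radial function $\varphi\in C^\infty(\R^2)$ with
\[
\varphi\geq0,\qquad|\nabla\varphi|\leq1,\qquad\varphi=0\text{ on }\overline{B_1},\qquad\varphi\geq\tfrac14\text{ outside }B_{3/2}.
\]
A saddle point is a critical point at which the Hessian has negative determinant. The theorem hinges on the next lemma.

\begin{lemma}[Counting saddle points]\label{lem:count}
Let $D=B_r$ with $r\in(3/2,2)$, and let $v\in C^\infty(\overline D)$. Let $m_\pm$ be the number of local maximum points of $\pm v-\varphi$ in $D$. If $Z\subset B_1$ is a set of saddle points of $v$ with pairwise distinct values, then
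\[
\#Z\leq m_++m_-+2+8\int_{\partial D}|\nabla v|\,\mathrm d\mathcal H^1.
\]
\end{lemma}

\begin{proof}
We may assume that $m_\pm<\infty$. All sublevel and superlevel sets are taken in $\overline D$. Their components are relatively open and path-connected.

\smallskip
\textit{Step 1: Marked points.} Choose a nonempty set $P\subset\partial D$ with
\[
\#P\leq1+4\int_{\partial D}|\nabla v|\,\mathrm d\mathcal H^1
\]
that divides $\partial D$ into arcs on each of which the variation of $v$ is at most $1/4$. Let $M_+$ consist of $P$ and the local maximum points of $v-\varphi$ in $D$. We claim that every component $K$ of a set $\{v>c\}$ that meets $B_1$ contains a point of $M_+$.

Let $y$ maximize $v-\varphi$ over $\overline K$. Since $K$ meets $B_1$, where $\varphi=0$, we have $v(y)-\varphi(y)>c$. On $\overline K\setminus K$, it holds that $v=c$, and hence $y\in K$. If $y\in D$, then $y$ is a local maximum point of $v-\varphi$, and so $y\in M_+$. If $y\in\partial D$, then $v(y)>c+1/4$. In this case, the closed arc that contains $y$ lies in $K$, and so do its endpoints, which belong to $P$.

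\smallskip
\textit{Step 2: Every saddle separates.} Let $z\in Z$ and $c=v(z)$, and let $e_+$ and $e_-$ be eigenvectors of $D^2v(z)$ for the positive and the negative eigenvalue. For small $s_0>0$, the two ascending segments $z\pm(0,s_0]e_+$ lie in $B_1\cap\{v>c\}$. The two descending segments $z\pm(0,s_0]e_-$ lie in $B_1\cap\{v<c\}$. We write $z\in Z_+$ if the ascending segments lie in different components of $\{v>c\}$, and $z\in Z_-$ if the descending segments lie in different components of $\{v<c\}$.

If $z$ were in neither set, there would be a loop in $\{v>c\}\cup\{z\}$ and a loop in $\{v<c\}\cup\{z\}$ that meet only at $z$ and cross there once, transversally. This is impossible, because two loops in the plane have intersection number zero modulo $2$. Thus, $Z=Z_+\cup Z_-$.

\smallskip
\textit{Step 3: Counting.} For $c\in\R$, call two points of $M_+$ equivalent if they coincide or lie in the same component of $\{v>c\}$. Let $N(c)$ be the number of equivalence classes. As $c$ decreases, classes can only merge.

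Let $z\in Z_+$ and $c=v(z)$, and let $K_1\neq K_2$ be the components of $\{v>c\}$ that contain the ascending segments. By Step~1, each of them contains a point of $M_+$. These two points are not equivalent at level $c$. They are equivalent at every level $c'<c$, because $K_1\cup\{z\}\cup K_2$ is connected. Therefore, $N(c')\leq N(c)-1$ for all $c'<c$. Since the points of $Z_+$ have distinct values and $1\leq N\leq\#M_+$, we obtain $\#Z_+\leq m_++\#P$.

The same argument for $-v$ gives $\#Z_-\leq m_-+\#P$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:cz}]
Replacing $u$ by $u(R\,\cdot)/(tR)$, we may assume that $R=t=1$. Choose $r\in(3/2,2)$ such that $D=B_r$ satisfies
\[
\int_{\partial D}|\nabla u|\,\mathrm d\mathcal H^1\leq2\int_{B_2}|\nabla u|\dx.
\]
For $|\xi|<1$, set $v_\xi(x):=u(x)-\xi\cdot x$. Let $s(\xi)$ be the number of saddle points of $v_\xi$ in $B_1$, and let $m_\pm(\xi)$ be the number of local maximum points of $\pm v_\xi-\varphi$ in $D$.

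For a.e.~$\xi$, the saddle points of $v_\xi$ have distinct values. Indeed, the set $\{\det D^2u\neq0\}$ is covered by countably many open sets on which $\nabla u$ has a smooth inverse $X_i$. The critical value $c_i(\xi):=v_\xi(X_i(\xi))$ has gradient $-X_i(\xi)$. On the set $\{X_i\neq X_j\}$, the function $c_i-c_j$ thus has no critical points, and its zero set is negligible. Lemma~\ref{lem:count} now gives
\begin{equation}\label{eq:count}
s(\xi)\leq m_+(\xi)+m_-(\xi)+C\Bigl(1+\int_{B_2}|\nabla u|\dx\Bigr)\qquad\text{for a.e. }|\xi|<1.
\end{equation}

By Sard's theorem, a.e.~$\xi$ is a regular value of both maps $\nabla(u\mp\varphi)$. At a point counted by $m_\pm(\xi)$, we then have $\nabla(u\mp\varphi)=\xi$ and $\det D^2(u\mp\varphi)>0$. In particular, $|\nabla u|<2$ there. Since $\det A\leq\frac14(\operatorname{tr}A)^2$ for symmetric $2\times2$ matrices, the area formula yields
\[
\int_{\{|\xi|<1\}}m_\pm(\xi)\,\mathrm d\xi\leq\frac14\int_{D\cap\{|\nabla u|<2\}}|\Delta u\mp\Delta\varphi|^2\dx\leq\frac12\int_{B_2\cap\{|\nabla u|<2\}}|\Delta u|^2\dx+C.
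\]
It also yields
\[
\int_{\{|\xi|<1\}}s(\xi)\,\mathrm d\xi=\int_{B_1\cap\{|\nabla u|<1\}}(\det D^2u)^-\dx.
\]
We integrate \eqref{eq:count} in $\xi$ and conclude with the identity $|D^2u|^2=|\Delta u|^2-2\det D^2u$.
\end{proof}

For $p>2$, we will also use a maximum principle for the gradient. It is based on the classical device of subtracting a Cauchy transform, cf.~\cite{AIM}.

\begin{lemma}[Maximum principle for the gradient]\label{lem:max}
For $p>2$, there is $c_p>0$ with the following property. Let $t,\rho>0$ and $v\in C^\infty(\overline{B_\rho})$ be such that $|\nabla v|\leq t$ on $\partial B_\rho$ and
\[
\rho^{1-2/p}\,\|\Delta v\|_{L^p(B_\rho\cap\{|\nabla v|<t+2\})}\leq c_p.
\]
Then, $|\nabla v|\leq t+1$ in $B_\rho$.
\end{lemma}

\begin{proof}
We identify $\R^2$ with $\mathbb C$. The function $G:=\partial_1v-i\partial_2v$ satisfies $\bar\partial G=\frac12\Delta v$. Let $O:=B_\rho\cap\{|\nabla v|<t+2\}$, and set
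\[
w(z):=\frac1{2\pi}\int_O\frac{\Delta v(y)}{z-y}\,\mathrm dy.
\]
Then, $w$ is continuous and $\bar\partial w=\frac12\Delta v$ in $O$. By H\"older's inequality, $|w|\leq1/4$ if $c_p$ is small enough. Hence, $H:=G-w$ is continuous on $\overline{B_\rho}$ and holomorphic in $O$, and $|H|\leq t+1/4$ on $\partial B_\rho$.

Suppose that $|G|>t+1$ somewhere. Then, $H$ takes a value $\xi$ with $|\xi|=t+1/2$, and $H^{-1}(\xi)$ is a compact subset of $O$. The function $H$ is not identically $\xi$ on a component of $O$, since such a component would be open and closed in $\overline{B_\rho}$. Thus, $H^{-1}(\xi)$ is finite and nonempty, and each of its points has positive local degree. However, the boundary values give $\deg(H,B_\rho,\xi)=0$, a contradiction.
\end{proof}

\section{Preventing staircasing in the plane}\label{sec:plane}

Throughout this section, $n=2$, $p\geq2$, and (H1) holds. For $m\in\mathbb N$, we fix $\zeta_m\in C_c^\infty(B_{m+1})$ with $\zeta_m=1$ on $\overline{B_m}$, and we set $\beta_m(\xi):=\zeta_m(\xi)\xi$. If $u\in BV(\Omega)$ is such that $\beta_m(\nabla u)\in H^1_\loc(\Omega;\R^2)$ for all $m$, we define
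\[
\Delta_au:=\operatorname{div}\beta_m(\nabla u)\qquad\text{a.e.~on }\{|\nabla u|<m\}.
\]
By the locality of weak derivatives, this does not depend on $m$, and $\Delta_au=\Delta u$ for $u\in H^2_\loc(\Omega)$.

\subsection{Functions of finite energy}

\begin{theorem}[Compactness and lower bound]\label{th:plane}
Let $u_k\to u$ in $L^1(\Omega)$ with $\sup_k\Fb(u_k)<\infty$. Then:
\begin{itemize}
\item[$(i)$] $\nabla u_k\to\nabla u$ in measure, and $\beta(\nabla u)\in H^1_\loc(\Omega)$ for every $\beta\in C_c^\infty(\R^2)$.
\item[$(ii)$] It holds that
\[
\int_\Omega\psi(|\nabla u|)\,|\Delta_au|^p\dx\leq\liminf_{k\to\infty}\bigl(\Fb(u_k)-|Du_k|(\Omega)\bigr).
\]
\item[$(iii)$] If $\nabla u$ is essentially bounded in an open set $U\subset\Omega$, then $u\in W^{2,p}_\loc(U)$.
\end{itemize}
In particular, whenever $\Fb(u)<\infty$,
\begin{equation}\label{eq:lower}
\Fb(u)\geq|Du|(\Omega)+\int_\Omega\psi(|\nabla u|)\,|\Delta_au|^p\dx.
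\end{equation}
\end{theorem}

\begin{proof}
Note that $u\in BV(\Omega)$. In Steps 1--3, we assume that $u_k\in C^\infty(\overline\Omega)$ and $\F(u_k)\leq\Lambda$, and we prove the theorem with $\E(u_k)$ on the right-hand side of $(ii)$. We may pass to subsequences, because the limits will be identified in terms of $u$.

\smallskip
\textit{Step 1: Compactness.} For every $t>0$, the weight has a positive minimum on $[0,2t]$. Since $p\geq2$, the integrals of $|\Delta u_k|^2$ over $\{|\nabla u_k|<2t\}$ are therefore bounded. By Theorem~\ref{th:cz} and a covering argument,
\begin{equation}\label{eq:H1}
(\beta(\nabla u_k))_k\text{ is bounded in }H^1_\loc(\Omega)\text{ for every }\beta\in C_c^\infty(\R^2).
\end{equation}
Along a diagonal subsequence, $(\beta_m(\nabla u_k))_k$ converges in $L^2_\loc$ for each $m$. As $|\{|\nabla u_k|>m\}|\leq\Lambda/m$, the sequence $(\nabla u_k)_k$ is Cauchy in measure. We may thus assume that $\nabla u_k\to V$ a.e.~for some measurable $V:\Omega\to\R^2$, and also that $\sum_k\|u_k-u\|_{L^1(\Omega)}<\infty$. By \eqref{eq:H1}, $\beta(\nabla u_k)\rightharpoonup\beta(V)$ in $H^1_\loc(\Omega)$ for every $\beta\in C_c^\infty(\R^2)$.

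\smallskip
\textit{Step 2: Identification of $V$.} Let $Q\Subset\Omega$ be a square with sides parallel to the axes. Choose $c_m>0$ such that $\sum_mc_m\|\zeta_m(\nabla u_k)\|^2_{H^1(Q)}\leq1$ for all $k$. By Fubini's theorem and Fatou's lemma, a.e.~horizontal section $\ell$ of $Q$ has the following properties:
\begin{itemize}
\item $u_k\to u$ in $L^1(\ell)$, and $\nabla u_k\to V$ a.e.~on $\ell$;
\item along a subsequence that depends on $\ell$, $(\zeta_m(\nabla u_k))_k$ is bounded in $H^1(\ell)$ for every $m$.
\end{itemize}
Along this subsequence, $\zeta_m(\nabla u_k)$ converges uniformly on $\ell$ to a continuous representative $z_m$ of $\zeta_m(V)$.

The open set $O_\ell:=\bigcup_m\{z_m>0\}$ has full measure in $\ell$. On its compact subsets, the gradients $\nabla u_k$ are uniformly bounded along the subsequence. Therefore, $u|_\ell$ is locally Lipschitz in $O_\ell$, with derivative $V_1$. The same holds for vertical sections, with $V_2$.

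The absolutely continuous and singular parts of the partial derivatives of a $BV$ function are obtained by integrating those of its sections \cite[Section~3.11]{AFP}. It follows that $V=\nabla u$ a.e., which proves $(i)$. Moreover, if $|\nabla u|\leq m$ a.e.~in $Q$, then $z_m\equiv1$ and $O_\ell=\ell$ for a.e.~section. In this case, $D^su=0$ in $Q$.

\smallskip
\textit{Step 3: Proof of $(ii)$ and $(iii)$.} We may assume that $\E(u_k)$ converges to the lower limit of the original sequence. Let $K\subset\Omega$ be a compact set on which $\nabla u_k\to\nabla u$ uniformly, and let $m>\sup_K|\nabla u|$. For large $k$, we have $\Delta u_k=\operatorname{div}\beta_m(\nabla u_k)$ on $K$. Hence, $\Delta u_k\rightharpoonup\Delta_au$ in $L^2(K)$. In addition, $\psi(|\nabla u_k|)/\psi(|\nabla u|)\to1$ uniformly on $K$. By convexity,
\[
\int_K\psi(|\nabla u|)\,|\Delta_au|^p\dx\leq\lim_{k\to\infty}\E(u_k).
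\]
Such sets $K$ exhaust $\Omega$ up to a null set by Egorov's theorem, and $(ii)$ follows.

Now, let $|\nabla u|<m$ a.e.~in $U$. By Step~2, $D^su=0$ in $U$, and $\nabla u=\beta_m(\nabla u)\in H^1_\loc(U;\R^2)$. Thus, $u\in H^2_\loc(U)$, and $\Delta u=\Delta_au\in L^p(U)$ by $(ii)$. Interior $L^p$-theory \cite[Chapter~9]{GT} gives $u\in W^{2,p}_\loc(U)$.

\smallskip
\textit{Step 4: General sequences.} Apply the above to a recovery sequence of each $u_k$. A sufficiently late term $v_k\in C^\infty(\overline\Omega)$ of it satisfies
\begin{gather*}
\|v_k-u_k\|_{L^1(\Omega)}\leq\tfrac1k,\qquad\bigl|\{|\nabla v_k-\nabla u_k|>\tfrac1k\}\bigr|\leq\tfrac1k,\\
\F(v_k)\leq\Fb(u_k)+\tfrac1k,\qquad\int_\Omega|\nabla v_k|\dx\geq|Du_k|(\Omega)-\tfrac1k.
\end{gather*}
Then, $\E(v_k)\leq\Fb(u_k)-|Du_k|(\Omega)+2/k$, and $(i)$--$(iii)$ follow from the smooth case for $(v_k)_k$. Finally, \eqref{eq:lower} is $(ii)$ for a constant sequence.
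\end{proof}

\begin{corollary}[Formula for the relaxation]\label{cor:formula}
It holds that $\Fb=\F$ on $W^{2,p}(\Omega)$. If $u\in BV(\Omega)$ has bounded approximate gradient, then
\[
\Fb(u)=\begin{cases}\displaystyle\int_\Omega|\nabla u|+\psi(|\nabla u|)\,|\Delta u|^p\dx&\text{if $D^su=0$ and $\Delta u\in L^p(\Omega)$},\\[1ex]\infty&\text{otherwise}.\end{cases}
\]
In particular, every nonconstant piecewise constant function has infinite energy.
\end{corollary}

\begin{proof}
The lower bounds follow from \eqref{eq:lower} and Theorem~\ref{th:plane}\,$(iii)$. The upper bound on $W^{2,p}(\Omega)$ is trivial. Let $u\in W^{1,\infty}(\Omega)$ with $\Delta u\in L^p(\Omega)$, and note that $\Delta(\eta u)\in L^p(\Omega)$ for every $\eta\in C_c^\infty(\R^2)$. The usual procedure of localizing, translating, and mollifying thus yields $u_k\in C^\infty(\overline\Omega)$ with $u_k\to u$ in $W^{1,p}(\Omega)$ and $\Delta u_k\to\Delta u$ in $L^p(\Omega)$. The energies $\F(u_k)$ converge to the stated integral.
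\end{proof}

Whether steep edges are allowed depends on the decay of the weight. For the original weight, they are not.

\begin{proposition}[Absence of jumps]\label{prop:cmm}
Let $p=2$ and $\psi(t)\geq c(1+t)^{-3}$ for some $c>0$. If $\Fb(u)<\infty$, then $u\in W^{1,1}(\Omega)$.
\end{proposition}

\begin{proof}
Let $(u_k)_k$ be a recovery sequence, and set $W_k:=(1+|\nabla u_k|^2)^{1/2}$. We multiply \eqref{eq:cz} by $t^{-3}$ and sum over $t=2^j$, $j\geq0$. This shows that $\int_QW_k^{-3}|D^2u_k|^2\dx$ is bounded for every square $Q\Subset\Omega$. Since
\[
\int_Q|\nabla\log W_k|\dx\leq\Bigl(\int_QW_k^{-3}|D^2u_k|^2\dx\Bigr)^{1/2}\Bigl(\int_QW_k\dx\Bigr)^{1/2},
\]
the sequence $(\log W_k)_k$ is bounded in $W^{1,1}(Q)$. As in Step~2 above, a subsequence of $(\nabla u_k)_k$ is then uniformly bounded on a.e.~horizontal or vertical section. These sections of $u$ are Lipschitz, and hence $D^su=0$ in $Q$.
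\end{proof}

\begin{example}[Steep edges]
Let $\Omega=(-1,1)^2$ and $\psi(t)\leq C(1+t)^{-\alpha}$ with $\alpha>2p-1$. Choose $\sigma\in(0,1)$ with $(1-\sigma)(\alpha-p)>p-1$. Then, the discontinuous function $u(x)=\operatorname{sgn}(x_1)(1+|x_1|^\sigma)$ has finite relaxed energy. Indeed, with $s:=\delta+|x_1|$, the functions
\[
u_\delta(x):=\operatorname{sgn}(x_1)\bigl(s^\sigma-\delta^\sigma+|x_1|/s\bigr)
\]
lie in $W^{2,\infty}(\Omega)$, have bounded total variation, and tend to $u$ in $L^1(\Omega)$ as $\delta\to0$. We have $\partial_1u_\delta=\sigma s^{\sigma-1}+\delta s^{-2}$ and $|\Delta u_\delta|\leq2\,\partial_1u_\delta/s$. The integrand of $\E(u_\delta)$ is therefore at most $Cs^{(1-\sigma)(\alpha-p)-p}$, and its integral stays bounded.
\end{example}

\subsection{Reconstruction of smooth images}

We now prove the planar counterpart of the results in \cite[Section~4]{DFLM}. The perturbations $h_k$ may model quantization errors or oscillating noise, and they need not be small.

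\begin{theorem}[Absence of staircasing]\label{th:nostairs}
Let $g\in W^{2,p}(\Omega)$, and let $h_k\to0$ weakly$^*$ in $L^\infty(\Omega)$. Denote by $A_{\lambda,k}$ the set of solutions of \eqref{eq:P} with $f=g+h_k$. Then,
\begin{equation}\label{eq:nostairs}
\lim_{\lambda\to\infty}\ \limsup_{k\to\infty}\ \sup_{u\in A_{\lambda,k}}\Bigl(\|u-g\|_{L^2(\Omega)}+\int_\Omega|\nabla u-\nabla g|\dx+|D^su|(\Omega)\Bigr)=0.
\end{equation}
If $p>2$ and $\Omega'\Subset\Omega$, then also
\begin{equation}\label{eq:C1}
\lim_{\lambda\to\infty}\ \limsup_{k\to\infty}\ \sup_{u\in A_{\lambda,k}}\|u-g\|_{C^1(\overline{\Omega'})}=0,
\end{equation}
where the norm is $\infty$ for functions that are not $C^1$.
\end{theorem}

\begin{proof}
\textit{Step 1: Reduction.} Fix $\lambda$, and let $u_k\in A_{\lambda,k}$. Comparison with $g$ gives
\[
\Fb(u_k)+\lambda\|u_k-g\|_{L^2(\Omega)}^2\leq\F(g)+2\lambda\int_\Omega(u_k-g)h_k\dx.
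\]
By Young's inequality, $(u_k)_k$ is bounded in $BV(\Omega)$. It is thus relatively compact in $L^1(\Omega)$, and the last integral tends to zero. If \eqref{eq:nostairs} or \eqref{eq:C1} failed, we could therefore select a sequence $(u_j)_j$ with
\begin{equation}\label{eq:seq}
u_j\to g\text{ in }L^2(\Omega)\qquad\text{and}\qquad\limsup_{j\to\infty}\Fb(u_j)\leq\F(g)
\end{equation}
that stays away from $g$ in the respective norm. We show that \eqref{eq:seq} excludes this.

\smallskip
\textit{Step 2: Convergence in $BV(\Omega)$.} By Theorem~\ref{th:plane}\,$(ii)$ and \eqref{eq:seq},
\[
\limsup_{j\to\infty}|Du_j|(\Omega)\leq\F(g)-\E(g)=\int_\Omega|\nabla g|\dx.
\]
The functions $|\nabla u_j|-|\nabla u_j-\nabla g|$ are dominated by $|\nabla g|$, and they converge to $|\nabla g|$ in measure by Theorem~\ref{th:plane}\,$(i)$. Consequently,
\[
\int_\Omega|\nabla u_j-\nabla g|\dx+|D^su_j|(\Omega)=|Du_j|(\Omega)-\int_\Omega\bigl(|\nabla u_j|-|\nabla u_j-\nabla g|\bigr)\dx\to0.
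\]

\textit{Step 3: Convergence in $C^1$ for $p>2$.} By Morrey's embedding, it suffices to show that every $x_0\in\Omega$ is the center of a disc $B$ with $\limsup_j\|u_j\|_{W^{2,p}(B)}<\infty$. Let $\Lambda:=\F(g)+1$, choose an integer $m\geq\|\nabla g\|_{L^\infty(\Omega)}$, and set $t:=m+1$. Fix $\rho_0>0$ such that $B_{\rho_0}(x_0)\Subset\Omega$ and
\[
\rho_0^{1-2/p}\Bigl(\Lambda\big/\min_{[0,t+2]}\psi\Bigr)^{1/p}\leq c_p,
\]
with $c_p$ from Lemma~\ref{lem:max}. Let $B:=B_{\rho_0/4}(x_0)$.

Suppose that $\|u_j\|_{W^{2,p}(B)}\to\infty$ along a subsequence. This norm is lower semicontinuous in $L^1(\Omega)$. From recovery sequences, we thus obtain $v_j\in C^\infty(\overline\Omega)$ with
\[
v_j\to g\text{ in }L^1(\Omega),\qquad\F(v_j)\leq\Lambda,\qquad\|v_j\|_{W^{2,p}(B)}\to\infty.
\]
By \eqref{eq:H1} and Theorem~\ref{th:plane}\,$(i)$, the sequence $(\zeta_m(\nabla v_j))_j$ is bounded in $H^1_\loc(\Omega)$ and tends to $1$ in $L^2(\Omega)$. By Fubini's theorem and Fatou's lemma, there are $\rho\in(\rho_0/2,\rho_0)$ and a subsequence along which it tends to $1$ uniformly on $\partial B_\rho(x_0)$.

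For large $j$, we then have $|\nabla v_j|\leq t$ on this circle, and Lemma~\ref{lem:max} gives $|\nabla v_j|\leq t+1$ in $B_\rho(x_0)$. Hence, $(\Delta v_j)_j$ is bounded in $L^p(B_\rho(x_0))$. By the interior estimate \cite[Theorem~9.11]{GT}, $(v_j)_j$ is bounded in $W^{2,p}(B)$ along this subsequence, a contradiction.
\end{proof}

For the original model in the plane, Proposition~\ref{prop:cmm} and Theorem~\ref{th:nostairs} together show that the reconstructions have no jumps and approach $g$ strongly in $W^{1,1}(\Omega)$.

\section{Losing the higher-order term}\label{sec:collapse}

We turn to the cases not covered by Section~\ref{sec:plane}.

\begin{theorem}[Relaxation to the total variation]\label{th:collapse}
Let $n\geq3$ or $p<2$, and suppose that {\rm (H1)} and {\rm (H2)} hold. For every $u\in BV(\Omega)$, there is a sequence $(u_k)_k\subset W^{2,p}(\Omega)$ with
\[
u_k\to u\text{ in }L^1(\Omega),\qquad\int_\Omega|\nabla u_k|\dx\to|Du|(\Omega),\qquad\E(u_k)\to0.
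\]
If $u\in L^2(\Omega)$, one can also achieve $u_k\to u$ in $L^2(\Omega)$. In particular, $\Fb(u)=|Du|(\Omega)$.
\end{theorem}

\begin{proof}
By the usual strict approximation of $BV$ functions and a diagonal argument, we may assume that $u\in C^\infty(\R^n)$. It then suffices to approximate $u$ in $W^{1,1}(\Omega)\cap L^2(\Omega)$ by functions in $W^{2,p}(\Omega)$ for which $\E$ tends to zero. We write $x'=(x_1,x_2)$. All estimates below refer to points $x\in\Omega$.

\smallskip
\textit{Step 1: Concentrating the Laplacian.} Let $G$ be a $\Z^2$-periodic solution of $\Delta G=\sum_{z\in\Z^2}\delta_z-1$ in $\R^2$. It is smooth outside $\Z^2$, and $G(y)-\frac1{2\pi}\log|y|$ is smooth near $0$. Set
\[
K:=1+\max_{\overline\Omega}|\Delta u|,\qquad a:=\Delta u+K,\qquad y_0:=(\tfrac12,\tfrac12),
\]
so that $a\geq1$ on $\overline\Omega$. For small $\varepsilon>0$, define
\[
v_\varepsilon(x):=u(x)+\varepsilon^2a(x)\,G(x'/\varepsilon)-\varepsilon^2K\,G(x'/\varepsilon-y_0).
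\]
Then, $v_\varepsilon\to u$ in $W^{1,1}(\Omega)\cap L^2(\Omega)$ as $\varepsilon\to0$. The function $v_\varepsilon$ is smooth outside the set $S_\varepsilon$ where $x'/\varepsilon\in\Z^2\cup(\Z^2+y_0)$, which is a union of affine subspaces of codimension two. Since $\Delta u-a+K=0$, we have
\[
\Delta v_\varepsilon=2\varepsilon\,\nabla_{x'}a\cdot\nabla G(x'/\varepsilon)+\varepsilon^2\Delta a\,G(x'/\varepsilon)\qquad\text{outside }S_\varepsilon.
\]
With $d:=\operatorname{dist}(x'/\varepsilon,\Z^2)$, this gives $|\Delta v_\varepsilon|\leq C\varepsilon/d$.

If $d$ is below a fixed constant, then $|\nabla G(x'/\varepsilon)|\geq1/(4\pi d)$, and $a\geq1$ implies $|\nabla v_\varepsilon|\geq\varepsilon/(8\pi d)-C$. Therefore, $1+\varepsilon/d\leq C(1+|\nabla v_\varepsilon|)$ everywhere outside $S_\varepsilon$. For $p<2$, we use the boundedness of $\psi$, and for $p\geq2$, we use (H2) with $\alpha>2p-2\geq p$. This yields
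\[
\psi(|\nabla v_\varepsilon|)\,|\Delta v_\varepsilon|^p\leq\begin{cases}C(\varepsilon/d)^p&\text{if }p<2,\\ C\varepsilon/d&\text{if }p\geq2.\end{cases}
\]
The integral of $d^{-q}$ over $\Omega$ is bounded independently of $\varepsilon$ for $q<2$. Hence,
\begin{equation}\label{eq:step1}
\int_{\Omega\setminus S_\varepsilon}\psi(|\nabla v_\varepsilon|)\,|\Delta v_\varepsilon|^p\dx\leq C\varepsilon.
\end{equation}

\textit{Step 2: Removing the singularities.} Fix $\varepsilon$ and write $v:=v_\varepsilon$. From now on, constants may depend on $\varepsilon$. Only finitely many of the subspaces $\{x'=z\}$ that form $S_\varepsilon$ meet $\overline\Omega$. Near each of them,
\[
v=q\log r+b,\qquad r:=|x'-z|,
\]
where $q$ and $b$ are smooth. Here, $q$ equals $\varepsilon^2a/(2\pi)$ or $-\varepsilon^2K/(2\pi)$. As the energy is even, we may assume that $q\geq q_0>0$ on $\overline\Omega$.

For small $\rho>0$, we will modify $v$ in the tube $\{r<2\rho\}$ to a function $w_\rho$ of class $W^{2,p}$. We will show that, as $\rho\to0$, the energy $\E$ of the modified part tends to zero, and that $w_\rho-v\to0$ in $W^{1,1}(\Omega)\cap L^2(\Omega)$. Doing this in each tube and using \eqref{eq:step1} proves the theorem.

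\smallskip
\textit{Case 1: $p<2$.} We cap the logarithm by a cone and set
\[
w_\rho:=q\,(\log\rho-1+r/\rho)+b\qquad\text{for }r<\rho,
\]
and $w_\rho:=v$ otherwise. The gradients match at $r=\rho$, and the function $x\mapsto r$ is locally of class $W^{2,p}$, because $p<2$. In $\{r<\rho\}$, we have $|\nabla w_\rho|\geq c/\rho$ and $|\Delta w_\rho|\leq C/(\rho r)$. By (H2), the energy there is at most
\[
C\rho^{\alpha-p}\int_0^\rho r^{1-p}\,\mathrm dr\leq C\rho^{\alpha+2-2p}\to0.
\]
The convergence $w_\rho-v\to0$ in $W^{1,1}(\Omega)\cap L^2(\Omega)$ is immediate.

\smallskip
\textit{Case 2: $p\geq2$ and $n\geq3$.} Choose $\gamma\in(0,1)$ and $\theta=1/N$, with an integer $N\geq2$, such that
\[
\alpha\gamma>2p-2\qquad\text{and}\qquad\theta p<\alpha+2-2p.
\]
Let $L\in C^\infty([0,\infty))$ be constant near $0$, with $L(s)=\log s$ for $s\geq1$. Let $\chi\in C^2([0,\infty))$ be equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$, with $-\chi'(s)$ proportional to $(s-1)^N(2-s)^N$ on $[1,2]$. Then,
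\begin{equation}\label{eq:chi}
\chi'\leq0\qquad\text{and}\qquad|\chi'|+|\chi''|\leq C|\chi'|^{1-\theta}.
\end{equation}
Finally, let $h(x):=x_n+C_0$, with $C_0$ so large that $h\geq1$ on $\Omega$. Since $n\geq3$, the radius $r$ does not depend on $x_n$. With $M:=\rho^{-\gamma}$, we define
\[
w_\rho:=q\bigl(\log\rho+L(r/\rho)\bigr)+b-M\,h\,\chi(r/\rho).
\]
This function is $C^2$ in the tube and equals $v$ for $r\geq2\rho$.

In the core $\{r<\rho\}$, we have $\chi=1$, and hence $\partial_nw_\rho=-M+O(|\log\rho|)$. Thus, $|\nabla w_\rho|\geq M/2$ for small $\rho$. Moreover, $|\Delta w_\rho|\leq C\rho^{-2}$, because $h$ is affine. The energy in the core is therefore at most
\[
CM^{-\alpha}\rho^{-2p}\rho^2=C\rho^{\alpha\gamma+2-2p}\to0.
\]

In the shell $\{\rho<r<2\rho\}$, we have $w_\rho=v-Mh\chi$. The radial derivatives of $\log r$ and $-\chi$ have the same sign, so that
\[
|\nabla w_\rho|\geq\frac qr+\frac{Mh|\chi'|}\rho-C|\log\rho|\geq\frac c\rho\bigl(1+M|\chi'|\bigr).
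\]
Further, $|\Delta v|\leq C/\rho$ in the shell, and $\nabla h\cdot\nabla r=0$. By \eqref{eq:chi},
\[
|\Delta w_\rho|\leq\frac C{\rho^2}\bigl(1+M|\chi'|^{1-\theta}\bigr)\leq\frac{CM^\theta}{\rho^2}\bigl(1+M|\chi'|\bigr).
\]
Since $\alpha\geq p$ and $M\leq1/\rho$, the energy in the shell is at most
\[
C\rho^{\alpha-2p}M^{\theta p}\rho^2\leq C\rho^{\alpha+2-2p-\theta p}\to0.
\]

Lastly, $|w_\rho-v|\leq C(|\log r|+M)$ and $|\nabla(w_\rho-v)|\leq C(1/r+M/\rho)$ in the tube. The norm of $w_\rho-v$ in $W^{1,1}(\Omega)\cap L^2(\Omega)$ is thus $O(M\rho)=O(\rho^{1-\gamma})$, which completes the proof.
\end{proof}

\begin{corollary}[Reduction to the total variation model]\label{cor:rof}
Under the assumptions of Theorem~\ref{th:collapse}, let $\lambda>0$ and $f\in L^2(\Omega)$, and let $u^*$ be the minimizer of \eqref{eq:rof}. Then:
\begin{itemize}
\item[$(i)$] $u^*$ is the unique solution of \eqref{eq:P}.
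\item[$(ii)$] The infimum of $\F(u)+\lambda\|u-f\|^2_{L^2(\Omega)}$ over $W^{2,p}(\Omega)$ equals the minimum of \eqref{eq:rof}, and every minimizing sequence converges to $u^*$ in $L^2(\Omega)$.
\item[$(iii)$] This infimum is not attained unless $u^*$ is harmonic.
\end{itemize}
\end{corollary}

\begin{proof}
Statement $(i)$ and the equality in $(ii)$ follow from Theorem~\ref{th:collapse}. Let $\mu$ be the minimum of \eqref{eq:rof}. By the strong convexity of that functional, every $u\in W^{2,p}(\Omega)\cap L^2(\Omega)$ satisfies
\[
\F(u)+\lambda\|u-f\|_{L^2(\Omega)}^2\geq\mu+\lambda\|u-u^*\|_{L^2(\Omega)}^2+\E(u).
\]
This proves the convergence in $(ii)$. It also proves $(iii)$, because $\psi>0$.
\end{proof}

We close with an example that contrasts the two regimes. Its one-dimensional version is the model case for staircasing in \cite[Section~4.1]{DFLM}.

\begin{example}[A quantized ramp]
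Let $\Omega=(0,1)^n$, $g(x)=x_1$, and $f_k(x)=\lceil kx_1\rceil/k$. Fix $\lambda>4$, and define $a_k$ and $b_k$ by
\[
2\lambda\int_\Omega(a_k-f_k)^+\dx=2\lambda\int_\Omega(f_k-b_k)^+\dx=1.
\]
Then, $a_k\to\lambda^{-1/2}$ and $b_k\to1-\lambda^{-1/2}$, so that $a_k<b_k$ for large $k$. For these $k$, the minimizer of \eqref{eq:rof} with datum $f_k$ is the step function
\[
u_k:=\min\{\max\{f_k,a_k\},b_k\}.
\]
Indeed, $z(x_1):=2\lambda\int_0^{x_1}(u_k-f_k)$ takes values in $[0,1]$, vanishes at $0$ and $1$, and equals $1$ at the jumps of $u_k$. Hence, $|Dv|(\Omega)\geq-2\lambda\int_\Omega(u_k-f_k)v\dx$ for all $v\in BV(\Omega)\cap L^2(\Omega)$, with equality for $v=u_k$. This is the optimality condition for \eqref{eq:rof}.

Now, take the original model, with $p=2$ and $\psi(t)=(1+t^2)^{-3/2}$.

a) For $n\geq3$, Corollary~\ref{cor:rof} shows that the reconstruction is this step function. It satisfies $\nabla u_k=0$ a.e.~and $|D^su_k|(\Omega)\to1-2\lambda^{-1/2}$, so \eqref{eq:nostairs} fails.

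b) For $n=2$, every reconstruction lies in $W^{1,1}(\Omega)$ by Proposition~\ref{prop:cmm}. By Theorem~\ref{th:nostairs}, its gradient is arbitrarily close to $(1,0)$ in $L^1$ once $\lambda$, and then $k$, is large enough.
\end{example}

\begin{remark}
The proof of Theorem~\ref{th:plane} uses the dimension only through \eqref{eq:cz}. Theorem~\ref{th:collapse} therefore shows that no inequality of this form holds in $\R^n$ for $n\geq3$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Ale} G.~Alessandrini. Critical points of solutions of elliptic equations in two variables. \emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4)}, 14:229--256, 1987.

\bibitem{AFP} L.~Ambrosio, N.~Fusco, and D.~Pallara. \emph{Functions of bounded variation and free discontinuity problems}. Oxford University Press, 2000.

\bibitem{AIM} K.~Astala, T.~Iwaniec, and G.~Martin. \emph{Elliptic partial differential equations and quasiconformal mappings in the plane}. Princeton University Press, 2009.

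\bibitem{BrH} K.~Bredies and M.~Holler. Higher-order total variation approaches and generalisations. \emph{Inverse Problems}, 36:123001, 2020.

\bibitem{BKP} K.~Bredies, K.~Kunisch, and T.~Pock. Total generalized variation. \emph{SIAM J. Imaging Sci.}, 3:492--526, 2010.

\bibitem{ChL} A.~Chambolle and P.-L.~Lions. Image recovery via total variation minimization and related problems. \emph{Numer. Math.}, 76:167--188, 1997.

\bibitem{CMM} T.~Chan, A.~Marquina, and P.~Mulet. High-order total variation-based image restoration. \emph{SIAM J. Sci. Comput.}, 22:503--516, 2000.

\bibitem{CiM} A.~Cianchi and V.~G.~Maz'ya. Second-order two-sided estimates in nonlinear elliptic problems. \emph{Arch. Ration. Mech. Anal.}, 229:569--599, 2018.

\bibitem{CiMu} D.~Cioranescu and F.~Murat. A strange term coming from nowhere. In \emph{Topics in the mathematical modelling of composite materials}, pages 45--93. Birkh\"auser, 1997.

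\bibitem{DFLM} G.~Dal~Maso, I.~Fonseca, G.~Leoni, and M.~Morini. A higher order model for image restoration: the one-dimensional case. \emph{SIAM J. Math. Anal.}, 40:2351--2391, 2009. arXiv:0709.1425.

\bibitem{GT} D.~Gilbarg and N.~S.~Trudinger. \emph{Elliptic partial differential equations of second order}. Springer, 2001.

\bibitem{PaS} K.~Papafitsoros and C.-B.~Sch\"onlieb. A combined first and second order variational approach for image reconstruction. \emph{J. Math. Imaging Vision}, 48:308--338, 2014.

\bibitem{PRSZ} L.~Polterovich, D.~Rosen, K.~Samvelyan, and J.~Zhang. \emph{Topological persistence in geometry and analysis}. American Mathematical Society, 2020.

\bibitem{PoS} L.~Polterovich and M.~Sodin. Nodal inequalities on surfaces. \emph{Math. Proc. Cambridge Philos. Soc.}, 143:459--467, 2007.

\bibitem{ROF} L.~I.~Rudin, S.~Osher, and E.~Fatemi. Nonlinear total variation based noise removal algorithms. \emph{Phys. D}, 60:259--268, 1992.

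\bibitem{Sar} S.~Sarsa. Note on an elementary inequality and its application to the regularity of $p$-harmonic functions. \emph{Ann. Fenn. Math.}, 47:139--153, 2022.

\bibitem{Sav} O.~Savin. Small perturbation solutions for elliptic equations. \emph{Comm. Partial Differential Equations}, 32:557--578, 2007.

\end{thebibliography}

\end{document}
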